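\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\CS}{\textsc{Closest String}}
\newcommand{\LH}{\textsc{Least-Hit Set}}
\newcommand{\Test}{\mathtt{Test}}
\newcommand{\Find}{\mathtt{Find}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Dynamic Closest String with polynomial update time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
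We study data structures that maintain an instance of \CS{} with radius $d$ under substitutions of single symbols. The best known one, due to Olkowski et al.~[STACS'23], is randomized and has amortized update time $2^{\Oh(d)}$ and query time $\min(d,|\Sigma|)^{\Oh(d)}$, where $\Sigma$ is the alphabet.

We first give a deterministic data structure with worst-case update time $\Oh(d^4\log d)$ and query time $d^{\Oh(d)}$. For small alphabets we obtain query time $|\Sigma|^{\Oh(d)}$, again deterministically, with worst-case update time $2^{\eps d}d^{\Oh(1)}$ for any fixed $\eps>0$.

Next, we determine when the update time can be made constant. Deterministically it cannot: we prove an unconditional lower bound of $\Omega(\sqrt{d/\log d})$, whatever the dependence of the query time on $d$. With randomization there is a tight trade-off: for every $t$ up to order $\sqrt{d/\log d}$, the optimal query time for worst-case update time $\Theta(t)$ is $2^{\Theta(d^2/t)}$. In particular, constant-time updates are possible, and their price is query time $2^{\Theta(d^2)}$.
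\end{abstract}

\section{Introduction}

A parameterized dynamic data structure maintains the answer to a hard problem under local changes of the input, at a cost per operation that is governed by a parameter rather than by the input size; see e.g.~\cite{AMV,BHRT,OPRWZ}. For an NP-hard problem one expects a superpolynomial dependence on the parameter somewhere, but it need not be paid at every update. In this work we ask how cheap the updates can be for the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\CS\\
\textbf{Input:} Words $s_1,\ldots,s_n\in\Sigma^L$ and a radius $d$\\
\textbf{Task:} Decide whether there is a \emph{center}: a word within Hamming distance $d$ of every $s_j$.
\end{minipage}}
\medskip

The static problem is well understood. Up to polynomial factors, it can be solved in time $d^{\Oh(d)}$ by the algorithm of Gramm et al.~\cite{GNR} and in time $|\Sigma|^{\Oh(d)}$ by that of Ma and Sun~\cite{MS}. Under the Exponential Time Hypothesis (ETH), neither exponent can be replaced by $o(d)$~\cite{LMS}. For the binary alphabet, Fischer and Habib~\cite{FH} recently reached the conditionally optimal factor $4^d$.

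In the \emph{dynamic variant}, the values $n,L,d$ and the alphabet are fixed, and there are three operations:
\begin{itemize}[nosep]
\item \emph{initialization} with an instance;
\item an \emph{update}, which replaces one symbol of one word; and
\item a \emph{query}, which asks whether the current instance has a center.
\end{itemize}
This variant was introduced by Olkowski, Pilipczuk, Rychlicki, W\k{e}grzycki and Zych-Pawlewicz~\cite{OPRWZ}. Their main theorem, which to our knowledge has not been improved since, gives a randomized data structure with initialization time $2^{\Oh(d)}nL|\Sigma|^{1+o(1)}$, amortized update time $2^{\Oh(d)}$, and query time $\min(d,|\Sigma|)^{\Oh(d)}$. They note that it can be derandomized at the expense of a factor $\Oh(\log(nL))$ per update. Our first result removes both the randomization and the amortization, and makes the update time polynomial.

\begin{theorem}\label{thm:det}
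The dynamic variant of \CS{} has deterministic data structures with the following worst-case guarantees:
\begin{enumerate}[label=(\alph*),nosep]
\item update time $\Oh(d^4\log d)$ and query time $d^{\Oh(d)}$;
\item for any $1/d\le\eps\le1/2$, update time $2^{\eps d}d^{\Oh(1)}$ and query time $(1/\eps)^{\Oh(d)}\min(d,|\Sigma|)^d$.
\end{enumerate}
Initialization takes time $\Oh(L(n+|\Sigma|))$ plus the time of $\Oh(n)$ updates. A positive answer comes with a center, given by the list of its differences from $s_n$.
\end{theorem}

The query time in (a) is optimal under ETH, up to the constant in the exponent. Part (b) with a small constant $\eps$ strengthens the theorem of~\cite{OPRWZ} for every alphabet.

From~\cite{OPRWZ} we take the plan of running the static branching algorithms on top of a data structure that finds a distant word, and of storing words by their differences from an approximate majority word. The main new ingredient is a dynamic version of the sunflower kernel~\cite{ER}. Dynamic kernels of this kind were given by Alman et al.~\cite{AMV} and by Bannach et al.~\cite{BHRT}, but their update time is exponential in the size of the sets, which for us is $\Theta(d)$. We settle for a larger kernel, and in return we can find many disjoint sunflowers at once, in polynomial time per set.

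The natural next goal is an update time that does not depend on $d$ at all. With randomization this can be achieved, at the cost of slower queries.

\begin{theorem}\label{thm:rand}
For every integer $1\le t\le d/\log d$, the dynamic variant of \CS{} has a randomized data structure with initialization time $\Oh(tnL)$, worst-case update time $\Oh(t)$, and worst-case query time $2^{\Oh(d^2/t)}$. A query gives a false positive with probability at most $2^{-d}$, and never a false negative.
\end{theorem}

At the other end of the range, this gives update time $\Oh(d/\log d)$ with query time $d^{\Oh(d)}$. Finally, we show that for small $t$ both the randomization and the slower queries are necessary. The bound is unconditional and allows arbitrary initialization time.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all large enough $d$ and all integers $1\le t\le c\sqrt{d/\log d}$ and $\Lambda\ge1$. Consider a cell-probe data structure that handles all binary instances of radius $d$ with update time $t$ and query time $\Lambda\sqrt n$.
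\begin{enumerate}[label=(\alph*),nosep]
\item The data structure cannot be deterministic, even if the time bounds are amortized.
\item If it is randomized, the time bounds are worst-case, and each query is answered correctly with probability at least $2/3$, then $\Lambda\ge2^{cd^2/t}$.
\end{enumerate}
\end{theorem}

Thus the optimal deterministic update time is $d^{\Theta(1)}$ for every query time that depends only on $d$ and is at least that of Theorem~\ref{thm:det}(a). For query time $d^{\Oh(d)}$ the same is true of the worst-case update time of randomized data structures. Moreover, Theorem~\ref{thm:rand} is tight throughout the range of Theorem~\ref{thm:lower}.

We leave two questions open. We do not determine the exponent in $d^{\Theta(1)}$. Also, for alphabets of size $d^{o(1)}$, we do not know whether polynomial update time is compatible with query time $|\Sigma|^{\Oh(d)}$. There Theorem~\ref{thm:det}(b) gives only update time $2^{d/|\Sigma|}d^{\Oh(1)}$.

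\subparagraph*{Organization}
Section~\ref{sec:prelim} fixes the notation and the model. Section~\ref{sec:cs} reduces Theorems~\ref{thm:det} and~\ref{thm:rand} to a problem about small sets and proves Theorem~\ref{thm:det}(a). Sections~\ref{sec:small} and~\ref{sec:rand} complete the proofs of Theorem~\ref{thm:det}(b) and Theorem~\ref{thm:rand}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and logarithms are binary. For words $x,y$ of equal length, $\Delta(x,y)$ is the set of positions where they differ, and $\dist(x,y)=|\Delta(x,y)|$. A \emph{sunflower} with \emph{core} $C$ is a list of at least two sets, every two of which intersect exactly in $C$. Its \emph{petals} are these sets with $C$ removed; they may be empty. We assume $2\le d\le L$. Larger radii are trivial, and for $d<2$ one can run the search of Lemma~\ref{lem:branch} on the data structure built for radius $2$.

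\subparagraph*{Computation Model}
The upper bounds hold in the word RAM with word size $w=\Theta(\log(nL|\Sigma|))$, where $\Sigma=\{0,\ldots,|\Sigma|-1\}$. The lower bounds hold in the stronger cell-probe model with the same $w$. There, cells and addresses have $w$ bits and only memory accesses (\emph{probes}) are counted; constants may depend on the one hidden in $w$. Amortized times $t_u,t_q$ mean that any $x$ updates and $y$ queries following the initialization take total time at most $xt_u+yt_q$. For randomized data structures, the sequence of operations is independent of the random bits.

\section{Closest String}\label{sec:cs}

\subsection{Branching for Closest String}

A \emph{candidate} is a word $q$ with $\dist(q,s_n)\le d$, represented by its differences from $s_n$. Every center is a candidate. A \emph{far word oracle} receives a candidate $q$ and either \emph{accepts} it, or returns a word $s_j$ with $\dist(s_j,q)>d$ together with $\Delta(s_j,q)$. It must therefore accept every center, but we allow it to accept other candidates too. The next lemma restates the algorithms of~\cite{GNR,MS} in these terms.

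\begin{lemma}\label{lem:branch}
There is an algorithm that makes $2^{\Oh(d)}\min(d,|\Sigma|)^d$ calls to a far word oracle, spends time $d^{\Oh(1)}$ per call, and finds an accepted candidate whenever a center exists.
\end{lemma}
\begin{proof}
We recurse on pairs $(q,b)$, starting from $(s_n,d)$. If the oracle accepts $q$, we stop. Otherwise it returns a word $s$, and we put $P=\Delta(s,q)$. If $b=0$ we abandon the branch, and if $b>0$ we use one of two rules, the same one throughout. For correctness, fix a center $c$. It suffices to show that if $\dist(q,c)\le b$, then some child has the same property.

The first rule fixes $d+1$ positions of $P$. For each of them it copies the symbol of $s$ into $q$ and recurses with budget $b-1$. At one of these positions $s$ agrees with $c$, so the rule is correct. It makes $\Oh((d+1)^d)$ calls.

The second rule abandons the branch if $|P|>2d$, which cannot happen when $\dist(q,c)\le b$. Otherwise, for every $q'$ obtained from $q$ by changing $\ell$ positions of $P$, where $1\le\ell\le b$, it recurses on $(q',\min(\ell,b-\ell))$. Consider the word $q'$ that agrees with $c$ on $P$ and with $q$ elsewhere. Let $\ell=\dist(q,q')$ and $x=\dist(q',c)$. Then $x\le b-\ell$. Also $d\ge\dist(s,c)\ge|P|-\ell+x>d-\ell+x$, so $x<\ell$. Hence this rule is correct too.

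Under both rules at most $d$ changes are made along a branch, so all tested words are candidates. Under the second rule the budget at depth $i$ is at most $d/2^i$. Hence there are $\Oh(\log d)$ levels, and the number of calls on each is at most
\[
|\Sigma|^d\prod_{i\ge0}\binom{2d}{\le d/2^i}\le|\Sigma|^d\prod_{i\ge0}(2^{i+1}e)^{d/2^i}=2^{\Oh(d)}|\Sigma|^d .\qedhere
\]
\end{proof}

We implement the oracle through the following problem, which we call \LH{} with parameter $k\ge2$. We maintain subsets $A_1,\ldots,A_n$ of a universe $\Uu$ under insertions and deletions of single elements. Each set is available as a linked list with a size counter. A query is allowed only when all the sets have size at most $k$. It gives a set $Q\subseteq\Uu$ with $|Q|\le k$ and asks for an index $j$ minimizing $|A_j\cap Q|$.

\begin{lemma}[From words to sets]\label{lem:sets}
Let $k=17d$. There is a deterministic data structure, initialized in time $\Oh(nL)$, that maintains sets $A_1,\ldots,A_n$ over a universe of size $\Oh(L|\Sigma|)$ and an \emph{overflow} flag. An update to the words takes worst-case time $\Oh(1)$ and causes $\Oh(1)$ insertions and deletions of elements.

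If the flag is set, there is no center. Otherwise all the sets have size at most $k$. Moreover, given a candidate $q$, in time $d^{\Oh(1)}$ one can list $\Delta(s_j,q)$ for any given $j$, and compute a set $Q$ with $|Q|\le k$ such that $\dist(s_j,q)+|A_j\cap Q|$ does not depend on $j$.
\end{lemma}

\begin{lemma}[Least-hit data structures]\label{lem:lh}
\LH{} has data structures with the following worst-case guarantees:
\begin{enumerate}[label=(\alph*),nosep]
\item deterministic, with update time $\Oh(k^4\log k)$ and query time $k^{\Oh(k)}$;
\item for $1/k\le\eps\le1/2$, deterministic, with update time $2^{\eps k}k^{\Oh(1)}$ and query time $(1/\eps)^{\Oh(k)}$;
\item for $1\le t\le k$, randomized, with update time $\Oh(t)$ and query time $2^{\Oh(k^2/t+k\log k)}$. At any fixed moment, with probability at least $1-2^{1-k}$, it answers all possible queries correctly.
\end{enumerate}
In (a) and (b), initialization takes time $\Oh(|\Uu|)$ plus the time of $\Oh(n)$ updates. In (c) it takes time $\Oh(t(n+\sum_j|A_j|))$.
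\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:det} and~\ref{thm:rand} assuming Lemmas~\ref{lem:sets} and~\ref{lem:lh}]
We keep the sets of Lemma~\ref{lem:sets} in the appropriate data structure of Lemma~\ref{lem:lh}, using $\eps/17$ in case (b). Upon a query we answer negatively if the overflow flag is set. Otherwise we run the algorithm of Lemma~\ref{lem:branch} with the following oracle. Given $q$, compute $Q$ and ask for an index $j$ minimizing $|A_j\cap Q|$. Return $s_j$ if $\dist(s_j,q)>d$, and accept otherwise. We answer positively if some candidate is accepted.

By Lemma~\ref{lem:branch} there are no false negatives. If $j$ is a true minimizer, then $s_j$ is a farthest word from $q$, so only centers are accepted. The claimed time bounds and error probability follow.
\end{proof}

\subsection{From words to small sets}

In this section we prove Lemma~\ref{lem:sets}. As in~\cite{OPRWZ}, the words are stored relative to an origin word $o$. The difficulty is that changing a symbol of $o$ affects every word. We therefore arrange that $o[i]$ can change only when almost all words already list position $i$ explicitly.

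\begin{proof}[Proof of Lemma~\ref{lem:sets}]
For each position $i$ we use the pairing idea of the Boyer--Moore majority algorithm~\cite{BM}. We split $[n]$ into \emph{pairs} of words that differ at position $i$, and a \emph{pile} of $u_i$ words that all have the symbol $o[i]$ there. To insert a word $s_j$ when the pile is empty, set $o[i]:=s_j[i]$ and put $j$ on the pile. When the pile is nonempty, put $j$ on it if $s_j[i]=o[i]$, and otherwise pair $j$ with a word taken from the pile. Upon an update of $s_j[i]$ we remove $j$ and its partner, if any, and insert them again. This takes constant time and at most two steps, each changing $u_i$ by one.

We maintain the sets
\[
P_j=\{i\in[L] : s_j[i]\ne o[i]\text{ or } j>2u_i\}.
\]
An update at position $i$ affects at most five of them. Indeed, if $o[i]$ is unchanged, then apart from the updated word only the indices between the old and the new value of $2u_i$ are affected. If $o[i]$ changes, then the pile was empty at some point. So $u_i\le2$ both before and after the update, and $i\in P_j$ for all $j>4$ at both times. With linked lists and an $n\times L$ array of pointers, the sets are thus maintained in constant time.

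The flag is set if $|P_j|>5d$ for some $j$; we keep a count of such indices. Suppose that $c$ is a center, and call a position $i$ \emph{bad} if $2u_i<n$ or $o[i]\ne c[i]$. At a bad position $c$ differs from at least $n/4$ words: either there are more than $n/4$ pairs, or $c$ differs from a pile of size at least $n/2$. Hence there are at most $4d$ bad positions. If $i\in P_j$ is not bad, then $s_j[i]\ne o[i]=c[i]$, and there are at most $d$ such positions. So $|P_j|\le5d$ for all $j$, and the flag is not set.

The universe consists of $[L]$, $[L]\times\Sigma$, and dummy elements $\bot_1,\ldots,\bot_{5d}$. We put
\[
A_j=P_j\cup\{(i,s_j[i]):i\in P_j\}\cup\{\bot_h:|P_j|<h\le5d\}.
\]
An update changes $\Oh(1)$ elements in total, and $|A_j|\le10d$ when the flag is not set.

Now let the flag be unset and let $q$ be a candidate. Put $R=P_n\cup\Delta(q,s_n)$, so $|R|\le6d$. For $i\notin R$ we have $q[i]=o[i]$ and $2u_i\ge n$. In particular $\Delta(q,o)\subseteq R$ and $\Delta(s_j,q)\subseteq P_j\cup R$, so both sets can be listed in time $d^{\Oh(1)}$. Define
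\[
Q=\Delta(q,o)\cup\{(i,q[i]):i\in R\}\cup\{\bot_1,\ldots,\bot_{5d}\},
\]
which has size at most $17d$. If $i\in P_j\setminus R$, then $s_j[i]\ne o[i]=q[i]$. Consequently, for every $i\in P_j$ we have $s_j[i]=q[i]$ if and only if $(i,s_j[i])\in Q$. Since $s_j$ and $o$ agree outside $P_j$, we obtain
\[
\dist(s_j,q)-\dist(o,q)=\sum_{i\in P_j}\bigl(1-\mathbf 1[(i,s_j[i])\in Q]-\mathbf 1[i\in Q]\bigr)=5d-|A_j\cap Q| .\qedhere
\]
\end{proof}

\subsection{Packing sunflowers}

We turn to Lemma~\ref{lem:lh}(a). Put
\[
r=k+1,\qquad D=16r^3,\qquad B=8rD(kD)^k=k^{\Oh(k)}.
\]
The following lemma runs the Erd\H{o}s--Rado argument~\cite{ER} on all branches at once.

\begin{lemma}\label{lem:pack}
Given a list of $B$ subsets of $\Uu$ of size at most $k$, possibly with repetitions, one can find in time $\Oh(Bk^2\log k)$ at least $B/(8r)$ disjoint $r$-tuples of entries, each forming a sunflower of sets of equal size. The algorithm is deterministic and uses an array indexed by $\Uu$ that is zero before and after the call.
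\end{lemma}
\begin{proof}
We use a recursive procedure on pairs $(G,C)$, where all entries of $G$ contain $C$. It is started with $C=\emptyset$ on each of the at most $r$ classes of sets of equal size. Let $m=|G|$. If $m<D$, we discard $G$. Otherwise, call an element outside $C$ \emph{heavy} if it lies in more than $m/D$ entries of $G$. There are at most $kD$ heavy elements. Assign each entry containing a heavy element to one such element $e$, and recurse on the entries assigned to $e$ with the set $C\cup\{e\}$. Let $G'$ consist of the $m'$ remaining entries. If $m'<m/(4r)$, we discard $G'$. Otherwise we \emph{pack} it as follows.

Take $M$ bins of capacity $r$, where $M$ is a power of two with $m'/(2r)<M\le m'/r$. Then $M>m/(8r^2)\ge2r$. We place the entries of $G'$ one by one, keeping the entries in each bin disjoint outside $C$, until $M/2$ bins are full. We cannot run out of entries earlier, as $rM\le m'$. The full bins are sunflowers with core $C$, and they cover more than $m'/4$ entries.

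It remains to find a bin for the next entry $A$. Regard the bins as the leaves of a complete binary tree. For each element outside $C$ keep a trie of the bins containing it, and keep one more trie for the full bins. Every trie node stores the number of leaves below it. The tries of the elements of $A\setminus C$ and the trie of full bins have fewer than $km/D+M/2\le M$ leaves in total. Descend in all of them simultaneously, always choosing the child with the smaller total count. After $\log M$ steps the total count is less than $1$, so we have reached a bin that can receive $A$. This takes time $\Oh(k\log B)=\Oh(k^2\log k)$, including the update of the tries.

An entry takes part in at most $r$ calls, each costing $\Oh(k)$ per entry, and is packed at most once. This gives the running time. There are at most $2r(kD)^k$ calls, so at most $B/4$ entries are discarded because $m<D$. The calls on one level have disjoint lists, so at most $r\cdot B/(4r)=B/4$ entries are discarded because $m'<m/(4r)$. Hence at least $B/2$ entries reach the packing step, and at least $B/8$ are covered.
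\end{proof}

\subsection{Maintaining a sunflower forest}\label{sec:forest}

We store those sets $A_j$ that have size at most $k$. A change of one element is performed as at most two \emph{operations}: deleting the old set and inserting the new one. Initialization inserts the sets one at a time.

The data structure is a forest. Every \emph{node} carries a set $C$ of size at most $k$ and a nonempty list of \emph{supports}. A support is one of the following:
\begin{itemize}[nosep]
\item an index $j$ with $A_j=C$; or
\item a \emph{group} of $r$ nodes whose sets form a sunflower with core $C$ and nonempty petals.
\end{itemize}
Every stored index and every group supports exactly one node, and every node belongs to at most one group. Nodes that belong to no group are \emph{roots}. We identify a node with its set when no confusion arises.

\begin{lemma}\label{lem:roots}
If $|Q|\le k$, then the minimum of $|A_j\cap Q|$ over the stored sets equals the minimum of $|C\cap Q|$ over the roots. Given a root $C$, one can find in time $k^{\Oh(1)}$ an index $j$ with $A_j\cap Q=C\cap Q$.
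\end{lemma}
\begin{proof}
Every stored set contains the root of its tree, so it suffices to prove the second statement. Take the first support of $C$. If it is an index, we are done. Otherwise one of its $k+1$ disjoint petals avoids $Q$, and we continue from the corresponding node. The set grows in every step, so there are at most $k$ steps.
\end{proof}

\begin{lemma}\label{lem:forest}
The forest can be maintained in worst-case time $\Oh(k^4\log k)$ per operation so that it always has at most $3B$ roots.
\end{lemma}
\begin{proof}
A list of supports is circular and doubly linked, with the node as its header. So in constant time we can concatenate two lists, or remove a support and detect that its list became empty.

An insertion creates a new root. A deletion removes an index from its list. Whenever a list becomes empty, its node is destroyed. If this node belonged to a group, then the other $k$ members become roots and the group is removed from its own list, which may continue the process. The sets shrink along the way. So an operation takes time $\Oh(k^2)$, creates at most $r^2$ roots, and destroys at most one root.

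To reduce the number of roots we \emph{contract} $r$ roots of equal size that form a sunflower. If the petals are nonempty, these roots become a group supporting a new root, which carries the core. Otherwise their sets are equal, and we merge them into one root by concatenating their lists. In both cases this takes time $\Oh(k^2)$ and removes $r-1$ roots.

Contractions are done in the background, in \emph{phases}. A phase begins whenever none is running and there are at least $2B$ roots. (If $2B>n$ this never happens, and nothing is allocated for it.) The phase picks $B$ distinct roots one by one and copies their sets. It applies Lemma~\ref{lem:pack} to the copies, and then contracts every resulting tuple whose members all still exist. A root that is destroyed after being picked marks its copy as dead. The total work is $\Oh(Bk^2\log k)$. We spread it evenly over $\lambda=B/(32r^2)$ operations, never interrupting a contraction. This costs $\Oh(k^4\log k)$ per operation.

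At most $\lambda$ roots are destroyed during a phase. So there are always enough roots to pick, and at least $B/(8r)-\lambda\ge B/(16r)$ tuples are contracted. This removes at least $B/32$ roots, while the operations create at most $\lambda r^2=B/32$. Thus a phase ends with no more roots than it began with. By induction every phase begins with at most $2B+r^2$ roots, and their number never exceeds $2B+r^2+B/32\le3B$.
\end{proof}

To answer a query we scan the roots and apply Lemma~\ref{lem:roots} to the best one. This proves Lemma~\ref{lem:lh}(a), and with it Theorem~\ref{thm:det}(a).

\section{\CS{} for small alphabets}\label{sec:small}

In this section we prove Lemma~\ref{lem:lh}(b) by applying color-coding~\cite{AYZ} to the roots of the forest. In~\cite{OPRWZ}, derandomizing color-coding costs the logarithm of the size of the universe. Here the roots involve only $k^{\Oh(k)}$ elements, so that cost is polynomial in $k$.

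\begin{proof}[Proof of Lemma~\ref{lem:lh}(b)]
We maintain the forest of Section~\ref{sec:forest}. One update creates and removes $k^{\Oh(1)}$ roots. Every element that occurs in some root holds a distinct \emph{name} of $\nu=\lceil\log(3Bk)\rceil=\Oh(k\log k)$ bits. Names are kept in an array indexed by $\Uu$, with reference counters, and a name is recycled when its element no longer occurs in any root. Unnamed elements of a query set can be ignored. By Lemma~\ref{lem:roots} it suffices to find a root minimizing $|C\cap Q|$.

Choose an integer $K\ge2$ with $K=\Oh(1/\eps^2)$ and $(eK)^{2/K}\le2^\eps$. Put
\[
\ell_0=\lceil\log(Kk)\rceil,\qquad \ell=\max\bigl(\ell_0,\lceil\log(k^2\nu+1)\rceil\bigr),\qquad \sigma=\lfloor2k/K\rfloor\le k .
\]
Identify the field $\mathbb F_{2^\ell}$ linearly with $\{0,1\}^\ell$, and view a name $x$ as a polynomial over $\mathbb F_2$ of degree less than $\nu$. We use the $k^{\Oh(1)}$ functions $h(x)=\beta\cdot x(\alpha)$, where $\alpha,\beta\in\mathbb F_{2^\ell}$ and $\beta\ne0$.

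A \emph{signature} of a root $C$ is obtained by choosing such a function $h$ and integers $0\le\delta_x\le\ell-\ell_0$ for $x\in C$, with $\sum_x\delta_x\le\sigma$. It consists of $h$ and the multiset that contains, for each $x\in C$, the prefix of $h(x)$ of length $\ell_0+\delta_x$. For each $h$, a root has at most $\binom{k+\sigma}{\sigma}\le(eK)^{2k/K}\le2^{\eps k}$ signatures. For each signature in use we keep a doubly linked list of the roots that have it. These lists are stored in a binary trie keyed by the sorted encodings of the signatures. Hence the update time is $2^{\eps k}k^{\Oh(1)}$.

For a fixed $h$, a signature is determined by the multiset of the first $\ell_0$ bits of its strings, their lengths, and their remaining bits. So there are at most $\binom{2Kk+k}{k}\cdot4^k\cdot2^k=K^{\Oh(k)}$ of them. A query inspects the first root on every list and selects the best one, which takes time $(1/\eps)^{\Oh(k)}$.

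For correctness, let $C$ be an optimal root for $Q$. Since $2^\ell>k^2\nu$, there is $\alpha$ with $x(\alpha)\ne y(\alpha)$ for all $x\in C\setminus Q$ and $y\in Q$. Choose $\beta\ne0$ uniformly at random. For such $x$ and $y$, the difference $h(x)-h(y)$ is a uniformly random nonzero string. So $h(x)$ and $h(y)$ share their first $i$ bits with probability at most $2^{-i}$. For $x\in C\setminus Q$, let $\delta_x\ge0$ be least such that the prefix of $h(x)$ of length $\ell_0+\delta_x$ is not a prefix of any $h(y)$ with $y\in Q$. For $x\in C\cap Q$ put $\delta_x=0$. Then
\[
\Ex[\delta_x]\le\sum_{i\ge0}k2^{-\ell_0-i}\le2/K,
\]
so for some $\beta$ these numbers define a signature of $C$. Every root $C'$ with this signature has size $|C|$ and has at least $|C\setminus Q|$ elements outside $Q$. Thus $|C'\cap Q|\le|C\cap Q|$, and the first root on this list is optimal.
\end{proof}

\section{Faster updates with randomization}\label{sec:rand}

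In this section we prove Lemma~\ref{lem:lh}(c). As in~\cite{OPRWZ}, we group the sets by their colors and inspect one set from each group. We always inspect the \emph{oldest} one. This makes the sets we need to see independent of the coloring, and it turns out that there are few of them.

Order the indices by the time of the last change of their sets, oldest first, breaking the initial ties by index. Fix a moment at which all sets have size at most $k$. Call $j$ a \emph{record} if, for some $Q$ with $|Q|\le k$, it is the oldest index minimizing $|A_j\cap Q|$. Fix one such set $Q_j$ for each record $j$. For a coloring $h$ of $\Uu$, call $j$ a \emph{leader} if it is the oldest among the indices whose sets have the same multiset of colors as $A_j$.

\begin{lemma}\label{lem:records}
If $j$ is a record and $h(A_j\setminus Q_j)\cap h(Q_j)=\emptyset$, then $j$ is a leader for $h$. Moreover, there are at most $16^k$ records.
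\end{lemma}
\begin{proof}
A set with the same multiset of colors as $A_j$ has size $|A_j|$ and has at least $|A_j\setminus Q_j|$ elements outside $Q_j$. So it is also a minimizer for $Q_j$, and it is not older than $A_j$.

Now color $\Uu$ uniformly at random with $2k$ colors. Since $Q_j$ uses at most half of the colors, every record is a leader with probability at least $2^{-k}$. There are always at most $\binom{3k}{k}\le8^k$ leaders, and the bound follows by taking expectations.
\end{proof}

The second statement is a weak form of F\"uredi's set-pair inequality~\cite{Furedi}; see~\cite{AJS} for related sharp bounds for Hamming balls.

\begin{proof}[Proof of Lemma~\ref{lem:lh}(c)]
Let $b=\lceil5k/t\rceil+\lceil\log(2k^2)\rceil$ and $m=2(b+2)k$, so that $m=\Oh(k^2/t+k\log k)$. If $2^m>n$, a query simply scans all the sets. Assume from now on that $2^m\le n$.

Draw independently $t$ multiply-shift functions $h_1,\ldots,h_t$ from $\Uu$ to $\{0,1\}^b$. Each can be evaluated in constant time and maps two given distinct elements to the same value with probability at most $2^{1-b}$~\cite{DHKP}. Also draw a uniformly random table $\varphi\colon\{0,1\}^b\to\mathbb Z_{2^m}$. For every $i\in[t]$ and $j\in[n]$ we maintain the fingerprint
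\[
\textstyle\sum_{e\in A_j}\varphi(h_i(e))\bmod2^m .
\]
For every $i$, an array of $2^m$ doubly linked lists groups the indices by fingerprint. When $A_j$ changes, we adjust its $t$ fingerprints and move $j$ to the ends of the corresponding lists. This takes time $\Oh(t)$ and keeps every list sorted by age. A query returns the best of the at most $t2^m$ indices that head a list. The time bounds follow.

Two distinct multisets of at most $k$ colors differ in the multiplicity of some color, and by at most $k$. So their sums under $\varphi$ coincide with probability at most $k2^{-m}$. There are at most $2^{(b+1)k}$ such multisets. Hence, with probability at least $1-k2^{-2k}\ge1-2^{-k}$, all the sums are distinct, and then every leader for any $h_i$ heads a list.

The records and the sets $Q_j$ do not depend on the random choices. By Lemma~\ref{lem:records}, a fixed record is a leader for none of the $h_i$ with probability at most $(k^22^{1-b})^t\le2^{-5k}$. By the union bound over $16^k$ records, with probability at least $1-2^{1-k}$ every record heads a list. In that case all queries are answered correctly.
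\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}; the notation is independent of that in the previous sections. The idea is to store many random words that do not yet constrain the center, and then to switch them on in batches, at one update per word. The words of a batch supposedly agree on certain positions, and queries force the data structure to verify this. With few probes per word it can neither fetch those positions one by one nor read the whole word.

\subsection{The hard instances}

Let $\gamma$ be a large constant, which will be chosen before $c$. Put
\[
r=\lceil\gamma t\log d\rceil,\qquad\beta=\lfloor d/(3r)\rfloor,\qquad k=r\beta,\qquad\kappa=d-k-1,\qquad K=2^\kappa .
\]
For large $d$ we have $d/6\le k\le d/3$, $\kappa\ge d/2$, and $r,t\le K$. For an integer $u\ge\kappa$, chosen later, put
\[
U=2^u,\qquad T=(\beta U)^r,\qquad m=(TK\Lambda)^{12},\qquad N=mr .
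\]
A \emph{block} is a pair $g=(j,b)\in[m]\times[r]$. The \emph{data} $X$ consists of a vector $X_g\in[U]^\beta$ for every block $g$. A \emph{label} is an element of $\{0,1\}^\kappa$, and $\bar z$ denotes the bitwise complement of a label $z$.

The words are binary. They have \emph{data positions} indexed by $[r]\times[\beta]\times[U]$, then $\kappa$ \emph{label positions}, one \emph{switch}, and three \emph{pads} of $k+1$ positions each. All bits not mentioned below are $0$. There are two kinds of words.
\begin{itemize}[nosep]
\item There are $m$ \emph{rows}. Row $j$ has a fixed label $z_j$, and every label is used by $m/K$ rows. The row has $\bar z_j$ on the label positions, and ones on the $k$ data positions $(b,i,X_{j,b}[i])$. It is \emph{active} if its switch is $1$.
\item For every label $z$ there are three \emph{guards}. Each has $\bar z$ on the label positions, and the $i$th one has ones on the whole $i$th pad.
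\end{itemize}
We initialize the data structure with all data positions set to $0$, and then write $X$ using $mk$ updates. We have $n=m+3K\le2m$ and $L\le m$, so
\begin{equation}\label{eq:w}
w=\Oh(\log m)=\Oh(ru+\log\Lambda).
\end{equation}

For a data position $e$ and a set of labels $Z$, the procedure $\Test(e,Z)$ sets position $e$ to $1$ in all guards. It also sets the switch of the first guard of every label outside $Z$. It then makes a query and reverts these updates. Say that a label $z$ \emph{passes at $e$} if every active row with label $z$ has a one at $e$.

\begin{lemma}\label{lem:test}
The correct answer to $\Test(e,Z)$ is positive if and only if some label in $Z$ passes at $e$.
\end{lemma}
\begin{proof}
Consider a center that has $z$ on the label positions. On the other positions it is within distance $d-\kappa=k+1$ of each guard of $z$. If $z\notin Z$, two of these guards are at distance $2k+3$, which is impossible. So $z\in Z$, and the three guards are at pairwise distance $2(k+1)$. Outside the label positions, the center must then agree with any two of them wherever they agree with each other. So its only one outside the label positions is at $e$.

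Conversely, consider this word for any $z\in Z$. It is at distance $d$ from the guards of $z$, and at most $(\kappa-1)+(k+2)=d$ from the other guards. Its distance from row $j$ is a sum of three terms. The label positions contribute at most $\kappa$, with equality exactly when $z_j=z$. The switch contributes $1$ if the row is active and $0$ otherwise. The data positions contribute $k-1$ if the row has a one at $e$, and $k+1$ otherwise. The sum exceeds $d=\kappa+k+1$ exactly when all three terms are maximal.
\end{proof}

A \emph{claim} about a block $g$ is a pair $C_g=(I_g,Y_g)\in[\beta]\times[U]$. It is \emph{true} if $X_g[I_g]=Y_g$. Given a tuple $C$ of claims about all blocks, the \emph{type} of row $j$ is $(C_{j,1},\ldots,C_{j,r})$. There are $T$ possible types. A \emph{round} for $C$ goes through the types $\tau=(\tau_1,\ldots,\tau_r)$ in a fixed order. For each of them it activates the rows of type $\tau$, performs some tests, and deactivates these rows.

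The \emph{class} of a block $(j,b)$ is the triple $(\tau,b,z_j)$, where $\tau$ is the type of row $j$. While the rows of type $\tau$ are active, a label $z$ passes at the data position $(b,\tau_b)$ exactly when all claims about the blocks of class $(\tau,b,z)$ are true.

Our rounds will contain at most $TrK^2$ tests. By the choice of $m$, the time allowed for all of them together is at most
\begin{equation}\label{eq:tests}
TrK^2\bigl(8Kt+\Lambda\sqrt{2m}\bigr)\le10TK^5\Lambda\sqrt m\le m .
\end{equation}
So the time allowed for a whole round is at most $2mt+m\le3mt$.

\subsection{Short transcripts cannot verify many claims}

For a set $F$ of blocks, let $\mu_F$ be the following distribution of $(C,X)$. All $X_g$ and $I_g$ are independent and uniform. For $g\notin F$ we put $Y_g=X_g[I_g]$, and for $g\in F$ the value $Y_g$ is independent and uniform. We write $F+g$ for $F\cup\{g\}$. Entropy and mutual information are denoted by $\Ent$ and $\Inf$.

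The proof of the next lemma uses the prefix--suffix conditioning that is standard in direct-sum theorems for information cost~\cite{BR}.

\begin{lemma}\label{lem:info}
Let $\Pi$ be a function of $(C,X)$ such that the preimage of every value is a rectangle $\mathcal C\times\mathcal X$. Suppose that under $\mu_F$ we have $\Ent(\Pi\mid X)\le a$ and $\Ent(\Pi\mid C)\le a'$. For each $g\notin F$ let $E_g$ be an event determined by $(C,\Pi)$. Then
\[
\frac1N\sum_{g\notin F}\Bigl(\mu_F(E_g)-\sqrt U\,\mu_{F+g}(E_g)\Bigr)\le2\left(\sqrt{\frac aN}+\frac{a'}{N\beta u}+\frac1\beta+\frac3u\right).
\]
\end{lemma}
\begin{proof}
All information quantities are taken under $\mu_F$. Order the blocks, and put
\[
V_g=(\Pi,C_{<g},X_{>g}),\qquad a_g=\Inf(C_g;V_g\mid X_g),\qquad a'_g=\Inf(X_g;V_g\mid C_g).
\]
The pairs $(C_g,X_g)$ are independent. Writing $X_{-g}$ for $X$ without $X_g$, the chain rule gives
\[
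a\ge\Inf(C;\Pi\mid X)=\sum_g\Inf(C_g;\Pi\mid X,C_{<g})=\sum_g\Inf(C_g;\Pi,C_{<g},X_{-g}\mid X_g)\ge\sum_ga_g .
\]
Symmetrically, using the reverse order, $a'\ge\sum_ga'_g$. Fix $g\notin F$ and write $V=V_g$.

\emph{Step 1: $V$ and $I_g$ say little about $Y_g$.}
We have $\Inf(X_g;V)\le\Inf(X_g;C_g)+a'_g=u+a'_g$. So for an independent uniform $I'\in[\beta]$,
\[
\Ent(X_g[I']\mid V,I')\ge\tfrac1\beta\Ent(X_g\mid V)\ge u-(u+a'_g)/\beta .
\]
Further, $\Inf(I_g;X_g,V)=\Inf(I_g;V\mid X_g)\le a_g$. By Pinsker's inequality, $(X_g,V,I_g)$ and $(X_g,V,I')$ can be coupled so that they differ with probability at most $\sqrt{a_g}$. Conditioning on whether they differ gives $\Ent(X_g[I']\mid V,I')\le1+u\sqrt{a_g}+\Ent(Y_g\mid V,I_g)$. Let $W=(V,I_g,\mathbf 1[E_g])$. The indicator reveals at most one more bit, so
\begin{equation}\label{eq:step1}
u-\Ent(Y_g\mid W)\le(u+a'_g)/\beta+u\sqrt{a_g}+2 .
\end{equation}

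\emph{Step 2: comparing $\mu_F$ with $\mu_{F+g}$.}
Fix a value $\xi$ of $W$, in which $I_g=i$, and a value $y$ of $Y_g$. The event $\{W=\xi,\,Y_g=y\}$ is the conjunction of a condition on $C$ and a condition on $X$, and the latter does not depend on $y$. Given $C_{<g}$ and $X_{>g}$, the three variables $C_{>g}$, $X_{<g}$ and $(C_g,X_g)$ are independent. Only the law of the last one differs between $\mu_F$ and $\mu_{F+g}$. Hence there are nonnegative functions $\varphi,\psi$ such that
\[
\mu_F(\xi,y)=\varphi(\xi,y)\sum_{x:\,x[i]=y}\psi(\xi,x),\qquad
\mu_{F+g}(\xi,y)=\varphi(\xi,y)\cdot\frac1U\sum_x\psi(\xi,x),
\]
where $x$ ranges over the values of $X_g$. The ratio of the two is $U\theta_\xi(y)$ for a probability distribution $\theta_\xi$ on $[U]$. By Gibbs' inequality, the Kullback--Leibler divergence between the two laws of $(W,Y_g)$ is
\[
\Ex_{\mu_F}\log\bigl(U\theta_W(Y_g)\bigr)\le u-\Ent(Y_g\mid W).
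\]

\emph{Step 3: conclusion.}
Let $p=\mu_F(E_g)$ and $p'=\mu_{F+g}(E_g)$. Since $W$ determines $E_g$, the divergence is at least $p\log(1/p')-1$ by data processing. Moreover $p\log(1/p')\ge\frac u2(p-\sqrt Up')$. Indeed, either $\log(1/p')\ge u/2$ or the right side is negative. Together with~\eqref{eq:step1} this gives
\[
p-\sqrt Up'\le2\Bigl(\sqrt{a_g}+\frac{a'_g}{\beta u}+\frac1\beta+\frac3u\Bigr).
\]
It remains to sum over $g$ and apply the Cauchy--Schwarz inequality.
\end{proof}

We now apply this to data structures. Fix the random bits, if any. Suppose that for every $X$ we have chosen a memory state $M_X$ that differs from the state after initialization in at most $4mkt$ cells. A \emph{simulation} is a deterministic procedure that knows $C$, but not $X$, and runs operations of the data structure starting from $M_X$. It records its writes separately, so it can also return to an earlier state. As in the direct-sum arguments of P\u{a}tra\c{s}cu and Thorup~\cite{PT}, we describe the probed cells as an unordered set.

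\begin{corollary}\label{cor:sim}
Suppose that a simulation makes at most $4mt$ probes on the support of $\mu_F$. Let $E_g$, for $g\notin F$, be events determined by $C$ and the answers it receives. If $\gamma$ is large enough, $c$ is small enough in terms of $\gamma$, and $d$ is large, then
\[
\frac1N\sum_{g\notin F}\Bigl(\mu_F(E_g)-\sqrt U\,\mu_{F+g}(E_g)\Bigr)\le\frac1{40}+\Oh\Bigl(\frac{t\log\Lambda}{du}\Bigr).
\]
\end{corollary}
\begin{proof}
By~\cite{FKS}, any $S$ keys of $w$ bits, with values of $w$ bits, can be stored in $\Oh(S)$ cells of $\Oh(w+\log S)$ bits so that a fixed algorithm looks up any key with $\Oh(1)$ probes. Store the modified cells of $M_X$ in such a table, of size $\Oh(mkt)$. The state after initialization does not depend on $X$. So the simulation can read any cell of $M_X$ with $\Oh(1)$ probes to the table.

Let $\Pi$ be the set of probed table cells together with their contents. A given value of $\Pi$ occurs exactly when two conditions hold: the table of $X$ has these contents, and the simulation for $C$, answered from these contents, probes precisely these cells. So its preimage is a rectangle. Also, $(C,\Pi)$ determines all the answers.

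Given $X$, the value of $\Pi$ is determined by a set of $\Oh(mt)$ out of $\Oh(mkt)$ cells, so we can take $a=\Oh(mt\log d)$. Given $C$, it is determined by the sequence of contents read, so we can take $a'=\Oh(mtw)$. Using $N\beta=mk$ and~\eqref{eq:w},
\[
\frac aN=\Oh\Bigl(\frac1\gamma\Bigr),\qquad
\frac{a'}{N\beta u}=\Oh\Bigl(\frac{tr}d+\frac{t\log\Lambda}{du}\Bigr),\qquad
\frac1\beta=\Oh\Bigl(\frac rd\Bigr).
\]
Since $tr/d=\Oh(\gamma c^2)$ and $u\ge d/2$, the statement follows from Lemma~\ref{lem:info}.
\end{proof}

\subsection{Lower bound for deterministic data structures}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Take $u=\kappa+\lceil\log\Lambda\rceil$. In a round, while the rows of type $\tau$ are active, perform $\Test((b,\tau_b),\{z\})$ for all $b$ and $z$. By Lemma~\ref{lem:test}, all answers in the round are positive exactly when all claims are true.

We define $M_X$ as follows. First write $X$. Then, as long as there is a tuple of true claims whose round makes more than $4mt$ probes from the current state, execute that round. After $\ell\ge1$ such rounds, the amortized bound gives $4\ell mt<mkt+3\ell mt$, so $\ell<k$. The process therefore stops after at most $4mkt$ probes in total. From the final state $M_X$, every round with true claims makes at most $4mt$ probes.

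Apply Corollary~\ref{cor:sim} to the simulation of one round, with $F=\emptyset$. Let every $E_g$ be the event that all answers are positive. Then $\mu_\emptyset(E_g)=1$ and $\mu_{\{g\}}(E_g)=1/U$. We get $1-1/\sqrt U\le1/40+\Oh(t/d)$, which is false for large $d$.
\end{proof}

\subsection{Lower bound for randomized data structures}

A randomized data structure may overlook a false claim with constant probability, whereas Corollary~\ref{cor:sim} needs a probability below $1/\sqrt U$. To bridge the gap we hide one passing label among up to $K$ failing ones and make the data structure identify it. The principle that handling many instances at once forces a small error on each appears in~\cite{MWY}. The identification uses Hadamard decoding, as in~\cite{GL}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Take $u=\kappa$, so that $U=K$. Let $M_X$ be the state just after writing $X$.

For a type $\tau$, an index $b\in[r]$ and a set of labels $Z$, we define a procedure $\Find(\tau,b,Z)$. It starts from the state in which the rows of type $\tau$ have just been activated, in the round without any tests. For every $v\in\{0,1\}^\kappa$ it runs
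\[
\Test\bigl((b,\tau_b),\{z\in Z:\langle v,z\rangle=1\}\bigr)
\]
and then returns to the starting state; inner products are taken modulo $2$. Put $f(v)=-1$ if the answer is positive and $f(v)=1$ otherwise, and let $\hat f(z)=K^{-1}\sum_vf(v)(-1)^{\langle v,z\rangle}$. The procedure outputs a label $z$ with probability $\hat f(z)^2$. By Parseval's identity this is a probability distribution. Let $\omega$ consist of the random bits of the data structure and an independent seed for this sampling. For fixed $\omega$, $C$ and $X$, the output is a function of $(\tau,b,Z)$.

Suppose that $z$ is the only label in $Z$ that passes at $(b,\tau_b)$. Then the correct value of $f(v)$ is $(-1)^{\langle v,z\rangle}$. Each test ends a sequence of operations that does not depend on $\omega$, so $\Ex_\omega\hat f(z)\ge1/3$. Thus $\Find$ outputs $z$ with probability at least $1/9$.

For a set $F$ of blocks, let $D_F(\tau,b)$ be the set of labels $z$ such that some block of $F$ has class $(\tau,b,z)$. The simulation for $F$ runs a round in which it calls $\Find(\tau,b,D_F(\tau,b)\cup\{z\})$ for every triple $(\tau,b,z)$. This amounts to $TrK^2$ tests, so by~\eqref{eq:tests} it always makes at most $3mt$ probes. For $g\notin F$ of class $(\tau,b,z)$, let $E^F_g$ be the event that $z\notin D_F(\tau,b)$ and the call for this triple outputs $z$.

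Corollary~\ref{cor:sim} applies for every $F$ and $\omega$. We average it over $\omega$ and over a random set $F$ that contains each block independently with probability $\rho=TK/(100m)\le1/100$.

\emph{The first term.} Draw $F$, and then $(C,X)$ from $\mu_F$. The types of the rows are independent and uniform, and independent of $F$. Fix a block $g$, and let $(\tau,b,z)$ be its class. Each of the following events has probability at most $1/100$:
\begin{itemize}[nosep]
\item $g\in F$;
\item another block of $F$ has class $(\tau,b,z)$, since the expected number of these is at most $\rho m/(KT)$;
\item another block of $F$ has a class of the form $(\tau,b,\cdot)$ and a true claim, since the expected number of these is at most $\rho m/(TU)$.
\end{itemize}
If none of them occurs, then $z\notin D_F(\tau,b)$, and $z$ is the only label in $D_F(\tau,b)\cup\{z\}$ that passes at $(b,\tau_b)$. Therefore
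\[
\Ex_{F,\omega}\sum_{g\notin F}\mu_F(E^F_g)\ge\frac{0.97N}9\ge\frac N{10}.
\]

\emph{The second term.} Substituting $F'=F+g$, for every $\omega$ we have
\[
\Ex_F\sum_{g\notin F}\mu_{F+g}(E^F_g)=\frac{1-\rho}\rho\,\Ex_{F'}\sum_{g\in F'}\mu_{F'}\bigl(E^{F'\setminus\{g\}}_g\bigr).
\]
Fix $F'$, $C$ and $X$. Suppose that $E^{F'\setminus\{g\}}_g$ occurs for a block $g\in F'$ of class $(\tau,b,z)$. Then $g$ is the only block of $F'$ in its class, and $z$ is the output of $\Find(\tau,b,D_{F'}(\tau,b))$. So for each pair $(\tau,b)$ there is at most one such $g$. Hence the expression above is at most $Tr/\rho=100N/U$.

Combining the two estimates with Corollary~\ref{cor:sim} gives
\[
\frac1{10}-\frac{100}{\sqrt U}\le\frac1{40}+\Oh\Bigl(\frac{t\log\Lambda}{du}\Bigr).
\]
Since $u\ge d/2$, for large $d$ this implies $\log\Lambda=\Omega(d^2/t)$. Decreasing $c$ if necessary completes the proof.
\end{proof}

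\begin{thebibliography}{99}
\small
\bibitem{AMV} J.~Alman, M.~Mnich, and V.~Vassilevska Williams. Dynamic parameterized problems and algorithms. \emph{ACM Trans. Algorithms}, 16(4), 2020.
\bibitem{AJS} N.~Alon, Z.~Jin, and B.~Sudakov. The Helly number of Hamming balls and related problems. arXiv:2405.10275, 2024.
\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4), 1995.
\bibitem{BHRT} M.~Bannach, Z.~Heinrich, R.~Reischuk, and T.~Tantau. Dynamic kernels for hitting sets and set packing. In \emph{IPEC}, 2021.
\bibitem{BM} R.~S. Boyer and J~S. Moore. MJRTY: A fast majority vote algorithm. In \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}, 1991.
\bibitem{BR} M.~Braverman and A.~Rao. Information equals amortized communication. \emph{IEEE Trans. Inf. Theory}, 60(10), 2014.
\bibitem{DHKP} M.~Dietzfelbinger, T.~Hagerup, J.~Katajainen, and M.~Penttonen. A reliable randomized algorithm for the closest-pair problem. \emph{J. Algorithms}, 25(1), 1997.
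\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35, 1960.
\bibitem{FH} N.~Fischer and M.~Habib. An optimal algorithm for Binary Closest String. arXiv:2605.31417, 2026.
\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3), 1984.
\bibitem{Furedi} Z.~F\"uredi. Geometrical solution of an intersection problem for two hypergraphs. \emph{European J. Combin.}, 5, 1984.
\bibitem{GL} O.~Goldreich and L.~A. Levin. A hard-core predicate for all one-way functions. In \emph{STOC}, 1989.
\bibitem{GNR} J.~Gramm, R.~Niedermeier, and P.~Rossmanith. Fixed-parameter algorithms for Closest String and related problems. \emph{Algorithmica}, 37(1), 2003.
\bibitem{LMS} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Slightly superexponential parameterized problems. \emph{SIAM J. Comput.}, 47(3), 2018.
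\bibitem{MS} B.~Ma and X.~Sun. More efficient algorithms for closest string and substring problems. \emph{SIAM J. Comput.}, 39(4), 2009.
\bibitem{MWY} M.~Molinaro, D.~P. Woodruff, and G.~Yaroslavtsev. Beating the direct sum theorem in communication complexity with implications for sketching. In \emph{SODA}, 2013.
\bibitem{OPRWZ} J.~Olkowski, M.~Pilipczuk, M.~Rychlicki, K.~W\k{e}grzycki, and A.~Zych-Pawlewicz. Dynamic data structures for parameterized string problems. In \emph{STACS}, 2023. arXiv:2205.00441.
\bibitem{PT} M.~P\u{a}tra\c{s}cu and M.~Thorup. Higher lower bounds for near-neighbor and further rich problems. \emph{SIAM J. Comput.}, 39(2), 2009.
\end{thebibliography}

\end{document}
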